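\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\HH{\mathcal H}
\newcommand\CP{\mathbb{C}P}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\baselineskip=15pt

\begin{center}
{\Large\bf Sharp Uncertainty Principles for Fuzzy Spacetimes}
\vskip .5cm
Claude. Autonomous unpublished manuscript
\vskip .8cm
{\bf Abstract}
\end{center}

{\small
States on the fuzzy four-sphere cannot be confined to a point, and they fluctuate into $\CP^3$. We find the exact limits on their localisation. For every cutoff and every volume, we determine the largest probability that any state can give to any region of $S^4$ of that volume. The optimal regions are the caps, and the optimal states are precisely those of the fuzzy two-sphere over the centre of the cap. We also find the least entropy of a state which has no dependence on the extra dimensions. These results hold on all even-dimensional fuzzy spheres, and the probability bound extends to fuzzy hyperboloids. As a consequence we prove the Lieb--Solovej inequality, for all convex functions and with its cases of equality, in the representations $(\frac n2,\dots,\frac n2)$ of $Spin(2k+1)$ for all $k$ and $n$.
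}

\section{Localisation in quantum spacetime}

Quantisation prevents a state from occupying an arbitrarily small part of phase space. If spacetime is itself a phase space, as the two-sphere is, this statement is already an uncertainty principle for position.

The four-sphere is not a phase space. Its fuzzy version is obtained by quantising $\CP^3$, which is a bundle of two-spheres over $S^4$. Balachandran \cite{Bal} observed that at cutoff $n$ the star product of two coordinates of $S^4$ has a term of order $1/n$ which lives only on $\CP^3$. He interpreted this as a new kind of spacetime uncertainty principle, but gave no inequality expressing it.

Here we supply such inequalities in optimal form. A state $\rho$ defines a probability distribution on $\CP^3$ through coherent states, and hence one on $S^4$. Let $\Omega$ be any region occupying a fraction $3s^2-2s^3$ of the volume of $S^4$, with $0<s<1$. We will show that
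\be
{\rm Prob}_\rho(\Omega)\le 1-(1-s)^{n+2}\,\bigl[1+(n+2)s\bigr]
\label{main4}
\ee
for all $n\ge1$ and all $\rho$, and find all cases of equality. We will also compute exactly how much entropy it costs to remove the dependence of a state on the fibre.

\section{Fuzzy physics and Wehrl's problem}

The fuzzy $S^4$ was constructed in \cite{GKP}, and its higher-dimensional analogues and their bundle structure were described in \cite{Ram}. The fibre and the coherent states over a point are studied in \cite{MHOD,Ste}. In this literature localisation is usually measured by the dispersion of the coordinates; see also \cite{FP}.

Stronger results are known on {\it phase space}, where they grew out of Wehrl's entropy conjecture. Lieb and Solovej \cite{LS} proved that on $\CP^N$ coherent states maximise the integral of every convex function of the Husimi function. The cases of equality, stability and the bound for regions are in \cite{NRT,GO}. Recently H.~Zhang \cite{Zhang} treated all compact connected semisimple groups, for powers and for $x\log x$. These theorems do not give (\ref{main4}), because their optimal regions are not unions of fibres. We will see that the bound inherited from $\CP^3$ becomes trivial at the scale of interest.

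Our proof uses level sets and the isoperimetric inequality, a method brought to this subject by Nicola and Tilli and by Kulikov \cite{NT}; see also \cite{Frank}. Its extensions to real spheres and hyperbolic spaces \cite{KNOT} assume that $\Delta\log u$ is bounded below by a constant, $u$ being the density. The optimal states of fuzzy $S^4$ do not saturate such a bound. We replace it by an inequality for the conformal Laplacian which they do saturate. That inequality is of the refined Kato type \cite{SW,CGH}, and our way of integrating it is inspired by Talenti and Chiti \cite{TC}.

\section{Fuzzy $\CP^3$, $S^4$ and $S^{2k}$}

All even spheres can be treated at once, and the four-sphere is the case $k=2$. The constructions in this section are standard \cite{Ram}.

\subsection{Spinors and spheres}

Let $\gamma_1,\dots,\gamma_{2k+1}$ be hermitian gamma matrices on $\mathbb C^{2^k}$, with $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. Greek indices will run from $1$ to $2k$. Choose a unit spinor $z_0$, and the sign of $\gamma_{2k+1}$, so that
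\be
(\gamma_{2j-1}+i\gamma_{2j})z_0=0\quad(j=1,\dots,k),\qquad \gamma_{2k+1}z_0=z_0 .
\label{vac}
\ee
The orbit of the ray of $z_0$ under $Spin(2k+1)$ is the twistor space $Z_k=SO(2k+1)/U(k)$. We represent its points by unit spinors $z$. Thus $Z_0$ is a point, $Z_1=\CP^1$ and $Z_2=\CP^3$.

The formula $x_a=z^\dagger\gamma_az$ defines an equivariant map $\pi:Z_k\to S^{2k}$, which sends $z_0$ to the pole $e=(0,\dots,0,1)$. The fibre over $e$ is the $Spin(2k)$ orbit of $z_0$. Since $U(k)$ is transitive on $S^{2k-1}$, it is also the $Spin(2k-1)$ orbit of $z_0$. So every fibre is a copy of $Z_{k-1}$. We write $dz$ and $d\sigma$ for the invariant probability measures on twistor spaces and spheres. Integration over $Z_k$ is integration over the fibres followed by integration over $S^{2k}$.

Put $\Pi_x=\frac12(1+x\cdot\gamma)$. A point $z\in Z_k$ lies over $x$ exactly when $\Pi_xz=z$. We need two further facts.

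First, for $z$ over $e$,
\be
\sum_\mu\gamma_\mu z\otimes\gamma_\mu z=0 .
\label{fierz0}
\ee
This follows from (\ref{vac}) for $z_0$, and then from $Spin(2k)$ invariance.

Second, {\it for any $z\in Z_k$, the spinor $\Pi_xz$ is a multiple, possibly zero, of a point of $Z_k$ over $x$.} Indeed $\gamma_\mu z_0=\gamma_\mu\gamma_{2k+1}z_0$ is an infinitesimal rotation of $z_0$, and $\gamma_{2k+1}z_0=z_0$. So the vector fields which the $\gamma_a$ generate on projective space are tangent to $Z_k$ at $z_0$, and by equivariance everywhere. Hence $e^{t(x\cdot\gamma-1)}$ preserves the closed cone over $Z_k$. It tends to $\Pi_x$ as $t\to\infty$.

\subsection{The fuzzy sphere and its fuzzy fibre}

Fix $n\ge1$. The coherent states are $|z\rangle=z^{\otimes n}$, $z\in Z_k$. Their span $\HH$ is the irreducible representation of $Spin(2k+1)$ with highest weight $(\frac n2,\dots,\frac n2)$. Call its dimension $N_k$. For $k=2$, $\HH$ is the $n$-particle space of four oscillators used in \cite{Bal}.

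The coherent states over $x$ span a subspace $E_x$ of dimension $N_{k-1}$. Together with these coherent states, it is a copy of the same construction with $k-1$ in place of $k$. For $S^4$ it is the fuzzy two-sphere with $N_1=n+1$ states.

By the second fact above, $\Pi_x^{\otimes n}$ maps $\HH$ into $E_x$. It also fixes $E_x$. So the orthogonal projector of $\HH$ onto $E_x$ is
\be
P_x=\Pi_x^{\otimes n}\big|_{\HH}.
\ee
Let a superscript $(i)$ denote action on the $i$th tensor factor. Then (\ref{fierz0}) gives
\be
\sum_\mu\gamma_\mu^{(i)}\gamma_\mu^{(j)}\phi=0\qquad(\phi\in E_e,\ i\ne j).
\label{fierz}
\ee

\section{On coherent states and position}

A density matrix $\rho$ on $\HH$ has the symbol, or Husimi function, $Q(z)=\langle z|\rho|z\rangle$. By Schur's lemma $N_kQ$ is a probability density on $Z_k$, and $N_{k-1}\int|z\rangle\langle z|\,dz=P_x$ when the integral is over the fibre at $x$. The marginal density on the sphere is therefore
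\be
p(x)=c\,u(x),\qquad u(x)=\Tr\rho P_x,\qquad c=N_k/N_{k-1}.
\label{pos}
\ee
We define ${\rm Prob}_\rho(\Omega)=\int_\Omega p\,d\sigma$. For $k=2$, $p$ is also the ordinary position density in the lowest Landau level of the four-dimensional quantum Hall effect \cite{ZH}.

The function $u$ is a polynomial in $x$ with $0\le u\le1$ and $\int u\,d\sigma=1/c$. It equals $1$ at $x$ exactly when $\rho$ is supported in $E_x$. We then say that $\rho$ is {\it centred at $x$}.

Since $\Pi_e\Pi_x\Pi_e=\frac12(1+e\cdot x)\Pi_e$, all states centred at $e$ have the same $u$, namely
\be
u_0(x)=(1-s)^n,\qquad s=\tfrac12(1-e\cdot x).
\ee
Under $\sigma$ the variable $s$ has density proportional to $s^{k-1}(1-s)^{k-1}$. Define
\be
I_s(a,b)=\frac{\int_0^st^{a-1}(1-t)^{b-1}dt}{\int_0^1t^{a-1}(1-t)^{b-1}dt}.
\ee
The cap about $e$ bounded by a given value of $s$ has measure $I_s(k,k)$. Its probability in a state centred at $e$ is $I_s(k,n+k)$.

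\section{Fuzzy densities and the conformal Laplacian}

The rotations which move $e$ are generated on $\HH$ by the antihermitian operators $J_\mu=\frac12\sum_i(\gamma_\mu\gamma_{2k+1})^{(i)}$. Let $B_\mu:E_e\to\HH$ be the restriction of $J_\mu$, so that $B_\mu\phi=\frac12\sum_i\gamma_\mu^{(i)}\phi$. Put
\be
M=\sum_\mu B_\mu B_\mu^\dagger,\qquad m=\tfrac12(n+k-1).
\ee
We claim that
\be
B_1^\dagger B_1=\frac n4,\qquad MB_1=mB_1,\qquad \sum_\mu J_\mu^2P_e=-\frac{kn}2P_e .
\label{alg}
\ee
As $\Pi_e\gamma_\mu\Pi_e=0$, we have $B_\mu^\dagger B_1\phi=\frac14\sum_j(\gamma_\mu\gamma_1)^{(j)}\phi$. This gives the first identity, and also
\be
MB_1\phi=\frac18\sum_{i,j}\sum_\mu\gamma_\mu^{(i)}(\gamma_\mu\gamma_1)^{(j)}\phi .
\ee
For $j=i$ the inner sum is $2k\gamma_1^{(i)}\phi$. For $j\neq i$ it is $2\gamma_1^{(i)}\phi$, by $\gamma_\mu\gamma_1=2\delta_{\mu1}-\gamma_1\gamma_\mu$ and (\ref{fierz}). Adding these gives the second identity. In $\sum_\mu J_\mu^2\phi$, the terms with $i\ne j$ vanish by (\ref{fierz}), and each of the other $2kn$ terms is $-\phi/4$. This gives the third.

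\begin{lemma}
For every state on the fuzzy $S^{2k}$,
\be
u\,(\Delta u+kn\,u)\ge\Bigl(1+\frac{k-1}n\Bigr)|\nabla u|^2 .
\label{kato}
\ee
\end{lemma}

\noindent{\it Proof.} After a rotation we may work at $e$, with $\nabla u$ along the first axis. Purify $\rho$ to a vector $\psi\in\HH\otimes\HH$, all operators acting on the first factor, and put $\phi=P_e\psi$. At distance $\theta$ along the $\mu$th geodesic from $e$, $u$ is the squared norm of
\be
P_ee^{-\theta J_\mu}\psi=\phi+\theta B_\mu^\dagger\psi+\tfrac12\theta^2P_eJ_\mu^2\psi+O(\theta^3).
\ee
With the adjoint of the third identity in (\ref{alg}), this gives
\be
u=|\phi|^2,\qquad |\nabla u|\le2|\phi|\,|B_1^\dagger\psi|,\qquad \Delta u+kn\,u=2\langle\psi,M\psi\rangle .
\ee
By the first two identities, $\frac4nB_1B_1^\dagger$ projects onto a subspace on which the positive operator $M$ equals $m$. Hence $M\ge\frac{4m}nB_1B_1^\dagger$. So the left side of (\ref{kato}) is at least $\frac{2m}n|\nabla u|^2$, which is the right side. $\square$

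\medskip
For $k\ge2$ the lemma says that, where $u>0$,
\be
\Delta w\le k(k-1)\,w,\qquad w=u^{-(k-1)/n}.
\label{conf}
\ee
The operator $-\Delta+k(k-1)$ is the conformal Laplacian of $S^{2k}$. On functions of $\xi=e\cdot x$ we have $\Delta=(1-\xi^2)\partial_\xi^2-2k\xi\partial_\xi$, and it follows that $(1+\xi)^{1-k}$ satisfies (\ref{conf}) with equality. {\it So $u_0$ saturates the inequality wherever it is positive.}

For $k=1$ the lemma says $\Delta\log u\ge-n$, again with equality for $u_0$.

\section{On level sets and their volumes}

We now turn (\ref{conf}) into a global statement. For later use we let $X$ be either $S^{2k}$, with $\epsilon=1$, or the hyperbolic space $H^{2k}$, with $\epsilon=-1$. The measure $\sigma$ is a constant multiple of Riemannian volume, with total mass $V\le\infty$. Areas are scaled by the same constant.

We use two classical theorems. A smooth bounded region of volume $v$ in $X$ has boundary area at least $A(v)$, that of the geodesic ball of volume $v$ \cite{Sch}. A real-analytic function has only finitely many critical values on a compact set \cite{Sou}.

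For $u\ge0$, let $u^*$ be its decreasing rearrangement on $[0,V)$, and put
\be
K(v)=\sup_{\sigma(\Omega)=v}\int_\Omega u\,d\sigma=\int_0^vu^* .
\ee
A subscript $0$ will denote the same objects for a comparison function $u_0$.

\begin{lemma}
Let $k\ge2$, $\kappa=k(k-1)$ and $\beta>0$, with $\beta<1$ if $\epsilon=-1$. Let $u,u_0\ge0$ be real-analytic on $X$, have the same finite integral, and vanish at infinity if $\epsilon=-1$. Suppose that $w=u^{-\epsilon\beta}$ satisfies
\be
\epsilon\,\Delta w\le\kappa w\qquad\hbox{where }u>0 .
\label{hyp}
\ee
Suppose that $u_0$ is a strictly decreasing function of the distance from a point, and satisfies (\ref{hyp}) with equality. Then $K(v)\le K_0(v)$ for $0<v<V$. Equality for one such $v$ implies $\max u=\max u_0$.

The same holds on $S^2$ with (\ref{hyp}) replaced by $\Delta\log u\ge-n$.
\end{lemma}

\noindent{\it Proof.} If $u$ is constant, then $K<K_0$ because $K_0$ is strictly concave. Otherwise the level sets of $u$ have measure zero, and $u^*$ is continuous, positive and strictly decreasing on $[0,V)$. The set $\Omega_v=\{u>u^*(v)\}$ has volume $v$ and compact closure. Put
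\be
W(v)=\int_{\Omega_v}w\,d\sigma,\qquad\hbox{so that}\qquad W'=(u^*)^{-\epsilon\beta}.
\ee
Apart from a set of $v$ with no accumulation point in $[0,V)$, $u^*(v)$ is a regular value of $u$. For such $v$ the co-area formula and the divergence theorem give
\be
\int_{\partial\Omega_v}\frac1{|\nabla w|}=\frac1{\epsilon W''},\qquad
\int_{\partial\Omega_v}|\nabla w|=\epsilon\int_{\Omega_v}\Delta w\,d\sigma\le\kappa W .
\ee
By the Cauchy--Schwarz and isoperimetric inequalities, the product of the two boundary integrals is at least $A^2$. Every step is an equality for $u_0$. Thus
\be
\epsilon W''\le\kappa W/A^2,\qquad \epsilon W_0''=\kappa W_0/A^2 .
\ee
The Wronskian $\epsilon(W'W_0-WW_0')$ is continuous and vanishes at $0$. Its derivative is at most zero off the exceptional set. So it is nowhere positive. In terms of $D=\epsilon(W-W_0)$ this reads
\be
D'\le\frac{W_0'}{W_0}\,D ,
\label{wr}
\ee
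so that $D/W_0$ is non-increasing. Fix $v$. There are two cases.

Suppose $D(v)<0$. Then $D<0$ on $[v,V)$, and $D'<0$ there by (\ref{wr}). For either sign of $\epsilon$, this means $u^*>u_0^*$ on $[v,V)$. The total integrals agree, so $K(v)<K_0(v)$.

Suppose $D(v)\ge0$. Then $D\ge0$ on $[0,v]$. The function $f(r)=r^{-\epsilon/\beta}$ is strictly convex and $u^*=f(W')$. Hence
\be
u_0^*-u^*\ge f'(W')(W_0'-W')=\eta\,D',\qquad \eta=\beta^{-1}(u^*)^{1+\epsilon\beta}.
\label{tan}
\ee
The function $\eta$ is positive and decreasing. Integrating by parts,
\be
K_0(v)-K(v)\ge\eta(v)D(v)-\int_0^vD\,d\eta\ge0 .
\ee
If $K(v)=K_0(v)$, then (\ref{tan}) is an equality on $[0,v]$. Strict convexity gives $u^*=u_0^*$ there, and in particular $u^*(0)=u_0^*(0)$.

On $S^2$ the argument is the known one \cite{NT,Frank,KNOT}. The same boundary integrals with $w=-\log u$ give $-(\log u^*)'\le nv/A^2$, with equality for $u_0$. So $u^*/u_0^*$ is non-decreasing. Either $u^*>u_0^*$ on $[v,V)$ or $u^*\le u_0^*$ on $[0,v]$, and both conclusions follow. $\square$

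\begin{lemma}
In the setting of Lemma 2, suppose also that $u\le1$, $\max u_0=1$ and $\inf u_0=0$. Let $\Phi$ be continuous and convex on $[0,1]$, with $\Phi(u_0)$ integrable. Then $\int\Phi(u)\,d\sigma\le\int\Phi(u_0)\,d\sigma$. The inequality is strict if $\max u<1$ and $\Phi$ is not affine.
\end{lemma}

\noindent{\it Proof.} For $0<t<1$ and $v=\sigma\{u>t\}$,
\be
\int(u-t)_+d\sigma=K(v)-tv\le K_0(v)-tv\le\int(u_0-t)_+d\sigma .
\ee
Suppose $\max u<1$. If $0<v<V$, the first inequality is strict by Lemma 2. Otherwise the second is strict, since $K_0(v)-tv$ has a unique maximum, which is interior. Now use
\be
\Phi(r)=(1-r)\Phi(0)+r\Phi(1)+\int_{(0,1)}\bigl[(r-t)_+-r(1-t)\bigr]\,\Phi''(dt).
\ee
The measure $\Phi''$ is positive, and it is nonzero unless $\Phi$ is affine. The bracket is never positive, so the integrals over $t$ and $X$ can be exchanged. If $V=\infty$, integrability of $\Phi(u_0)$ forces $\Phi(0)=0$. The terms affine in $r$ contribute equally for $u$ and $u_0$, and the lemma follows. $\square$

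\section{Fluctuating topologies: the sharp uncertainty principle}

\begin{theorem}
Let $k,n\ge1$, and let $\rho$ be any state on the fuzzy $S^{2k}$.

(a) If $\Omega$ is measurable and $\sigma(\Omega)=I_s(k,k)$ with $0<s<1$, then
\be
{\rm Prob}_\rho(\Omega)\le I_s(k,n+k).
\label{main}
\ee
Equality holds if and only if $\rho$ is centred at a point and $\Omega$ is, up to a null set, a cap about that point.

(b) For every continuous convex $\Phi$ on $[0,1]$,
\be
\int\Phi(u)\,d\sigma\le\int\Phi(u_0)\,d\sigma .
\ee
If $\Phi$ is not affine, equality holds if and only if $\rho$ is centred at a point.
\end{theorem}

\noindent{\it Proof.} By Section 5, Lemmas 2 and 3 apply, with $\beta=(k-1)/n$ when $k\ge2$. They give both inequalities and show that equality requires $\max u=1$. This says that $\rho$ is centred at some $x$. Then $u$ is a rotated copy of $u_0$. It decreases strictly with the distance from $x$, so the only optimal region of a given volume is the cap about $x$. $\square$

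\medskip
For $k=2$, (\ref{main}) is (\ref{main4}). Its natural scale is $s=\tau/n$, where $\sigma(\Omega)\sim3\tau^2/n^2$. As $n\to\infty$ the optimal probability tends to
\be
1-(1+\tau)e^{-\tau}.
\ee
For comparison, the sharp bound on $\CP^3$ \cite{LS,NRT}, applied to $\pi^{-1}(\Omega)$, is $I_t(3,n+1)$ with $t^3=\sigma(\Omega)$. Here $nt\to\infty$, so that bound tends to $1$ for every $\tau>0$. The elementary estimate $p\le c$ gives $\tau^2/2$, which is empty for $\tau\ge\sqrt2$.

Taking $\Phi(r)=r\log r$ and evaluating a beta integral gives the entropic form of the principle:
\be
-\int p\log p\,d\sigma\ge h_k-\log c,\qquad h_k=-c\int u_0\log u_0\,d\sigma=\sum_{l=k}^{2k-1}\frac n{n+l}.
\label{ent}
\ee

We can now measure the fluctuation into the extra dimensions. Say that $\rho$ {\it lives on the sphere} if its symbol $Q$ is constant along each fibre. Then $Q=u/N_{k-1}$, and (\ref{ent}) bounds the Wehrl entropy:
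\be
S_W(\rho):=-N_k\int Q\log Q\,dz\ \ge\ \log N_{k-1}+h_k .
\label{cost}
\ee
Equality requires $\rho$ to be centred at some $x$, with constant symbol on the fibre over $x$. An operator on $E_x$ is determined by its symbol, so $\rho=P_x/N_{k-1}$. Conversely this state has symbol $[\frac12(1+x\cdot\pi(z))]^n/N_{k-1}$, so it lives on the sphere and attains (\ref{cost}).

For $k=2$ the unrestricted minimum of $S_W$ is $h_1+h_2$ \cite{LS}. {\it Forbidding a state on fuzzy $S^4$ to depend on the fibre of $\CP^3$ therefore raises its least possible entropy by exactly}
\be
\log(n+1)-\frac n{n+1}.
\ee
This cost grows without bound, although the fibre-dependent term in the star product is only of order $1/n$.

\section{More on twistor spaces}

Theorem 1 holds for all convex functions, so it can be iterated down the chain of fibres $Z_k\supset Z_{k-1}\supset\dots\supset Z_1$. Let $Q_k(z)=|\langle z|z_0\rangle|^2$ be the symbol of a coherent state on $Z_k$.

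\begin{theorem}
For all $k,n\ge1$, every state $\rho$ on $\HH$ and every continuous convex $\Phi$ on $[0,1]$,
\be
\int_{Z_k}\Phi(Q)\,dz\le\int_{Z_k}\Phi(Q_k)\,dz .
\label{LSk}
\ee
If $\Phi$ is not affine, equality holds if and only if $\rho$ is a coherent state.
\end{theorem}

\noindent{\it Proof.} For $k=1$ this is Theorem 1(b). Let $k\ge2$, assume the result for $k-1$, and define
\be
\Psi(r)=\int_{Z_{k-1}}\Phi(rQ_{k-1})\,dz .
\ee
This function is continuous and convex. Where $u(x)>0$, the restriction of $Q$ to the fibre is $u(x)$ times the symbol of the state $P_x\rho P_x/u(x)$ on $E_x$. The induction hypothesis gives
\be
\int_{\pi^{-1}(x)}\Phi(Q)\,dz\le\Psi(u(x)),
\label{fib}
\ee
and this is trivially an equality where $u(x)=0$. By Theorem 1(b),
\be
\int_{Z_k}\Phi(Q)\,dz\le\int\Psi(u)\,d\sigma\le\int\Psi(u_0)\,d\sigma .
\label{chain}
\ee
A coherent state $|z\rangle$ is centred at $\pi(z)$. Also $P_x|z\rangle=(\Pi_xz)^{\otimes n}$ is a multiple of a coherent state of the fibre, by Section 3.1. So both steps of (\ref{chain}) are equalities for it. This proves (\ref{LSk}).

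Suppose $\Phi$ is not affine. Then $\Phi(0)+\Phi(q)-2\Phi(q/2)$ is nonnegative, and positive for $q$ near $1$. So $\Psi(0)+\Psi(1)>2\Psi(\frac12)$, and $\Psi$ is not affine. Equality in (\ref{chain}) then forces $\rho$ to be centred at some $x$. It also forces equality in (\ref{fib}) everywhere, both sides being continuous. At $x$, where $u=1$, the induction hypothesis shows that $\rho$ is coherent. $\square$

\medskip
For $k\le2$ this recovers results of \cite{LS,NRT}. For $k\ge3$, $Z_k$ is not a projective space, and to our knowledge (\ref{LSk}) was known only for the functions treated in \cite{Zhang}. The choice $\Phi(r)=(r-t)_+$, which is not among them, gives the sharp bound for regions of $Z_k$. If $\Omega$ has the same measure $v$ as $\{Q_k>t\}$, then
\be
\int_\Omega Q\,dz\le tv+\int(Q-t)_+dz\le\int_{\{Q_k>t\}}Q_k\,dz .
\ee

\section{Fuzzy hyperboloids}

The principle survives for noncompact spacetimes. Realise $H^{2k}$, $k\ge2$, as the ball $|y|<1$ with metric $4|dy|^2/(1-|y|^2)^2$. Let $n\ge2$ and $\nu=n+2k-2$. Consider smooth fields $F$ on the ball, with values in $E_e$, obeying
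\be
\sum_\mu\gamma_\mu^{(1)}\partial_\mu F=0,
\label{field}
\ee
and put
\be
u=(1-|y|^2)^\nu|F|^2,\qquad u_0=(1-|y|^2)^\nu .
\ee
In the variable $t=|y|^2$, the measure $u_0\,d\sigma$ is proportional to $t^{k-1}(1-t)^{n-2}dt$. We scale $\sigma$ so that $\int u_0\,d\sigma=1$. A wave function is a solution of (\ref{field}) with $\int u\,d\sigma=1$, and $u$ is its position density.

For $k=2$ these are the Euclidean massless fields of helicity $n/2$. They carry the representation on which the fuzzy hyperboloid of \cite{H4} is built. The proof below does not use this identification.

Equation (\ref{field}) is conformally invariant, with $F$ of weight $\nu/2$ \cite{Feg}.\footnote{This can be checked on the generator $2y_1\,y\cdot\partial-|y|^2\partial_1+\nu y_1+\sum_\mu y_\mu S_{1\mu}$, where $S_{1\mu}=\frac12\sum_j[\gamma_1,\gamma_\mu]^{(j)}$. It preserves (\ref{field}) because (\ref{fierz}) gives $\sum_\mu\gamma_\mu^{(1)}S_{1\mu}=-\nu\gamma_1^{(1)}$ on $E_e$.} So for every orientation-preserving isometry $g$ of $H^{2k}$, there is a transformed wave function with density $u\circ g$.

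\begin{theorem}
Let $\Omega\subset H^{2k}$ have the same hyperbolic volume as the ball $|y|^2<t$, with $0<t<1$. Then every wave function satisfies
\be
\int_\Omega u\,d\sigma\le I_t(k,n-1).
\ee
Equality holds if and only if, after an isometry, $F$ is constant and $\Omega$ is that ball up to a null set. Also $\int\Phi(u)\,d\sigma\le\int\Phi(u_0)\,d\sigma$ for every $\Phi$ as in Lemma 3.
\end{theorem}

\noindent{\it Proof.} Applying the operator in (\ref{field}) twice shows that $F$ is harmonic for the flat Laplacian $\Delta_0$. So $u$ is real-analytic. The mean of $|F|^2$ on a sphere about $0$ is $|F(0)|^2$ plus the mean of $|F-F(0)|^2$. Hence $u(0)\le1$, with equality only for constant $F$. For the same reason $u(0)$ is at most a fixed multiple of the integral of $u$ over the geodesic ball of radius $1$. By invariance, $u\le1$ everywhere and $u$ vanishes at infinity.

Next we verify (\ref{hyp}) with $\beta=(k-1)/\nu$. This amounts to a subharmonicity property of the kind found by Stein and Weiss \cite{SW}, and it follows from (\ref{alg}). The tensors in $E_e$ are symmetric, so (\ref{field}) gives $\sum_\mu B_\mu\partial_\mu F=0$. For $\chi\in E_e$, therefore,
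\be
\langle\chi,\partial_1F\rangle=\sum_\mu\langle\chi_\mu,\partial_\mu F\rangle,\qquad \chi_\mu=\delta_{\mu1}\chi-m^{-1}B_\mu^\dagger B_1\chi .
\ee
By (\ref{alg}),
\be
\sum_\mu|\chi_\mu|^2=\Bigl(1-\frac n{4m}\Bigr)|\chi|^2=\frac{|\chi|^2}{2(1-\beta)}.
\ee
The Cauchy--Schwarz inequality gives $\sum_\mu|\partial_\mu F|^2\ge2(1-\beta)|\partial_1F|^2$. Put $G=|F|^2$ and take the first axis along its flat gradient. Then $\Delta_0G=2\sum_\mu|\partial_\mu F|^2$ and $|\nabla_0G|^2\le4G|\partial_1F|^2$. So $G\Delta_0G\ge(1-\beta)|\nabla_0G|^2$, that is, $\Delta_0G^\beta\ge0$ where $G>0$.

Now $w=u^\beta=(1-|y|^2)^{k-1}G^\beta$. The transformation law of the conformal Laplacian gives
\be
\bigl(\Delta+k(k-1)\bigr)w=\tfrac14(1-|y|^2)^{k+1}\Delta_0G^\beta\ge0,
\ee
with equality for $u_0$. Lemmas 2 and 3 apply with $\epsilon=-1$ and give both inequalities. Equality in the first forces $\max u=1$. Moving the maximum to the origin makes $F$ constant, and $\Omega$ must then be the ball. $\square$

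\medskip
Both inequalities extend to mixed states by convexity. On $H^4$ the bound is $1-(1-t)^{n-1}[1+(n-1)t]$.

\section{Summing up}

- On every even fuzzy sphere, and at every cutoff, the largest probability of a region of given volume is (\ref{main}). The states which come closest to a point are all the states of the fuzzy fibre over it, and no others.

- Removing the dependence on the extra dimensions has an exact price in entropy. On $S^4$ it is $\log(n+1)-n/(n+1)$.

- The inequality on spacetime implies the full Lieb--Solovej inequality on twistor space, and it has a counterpart on fuzzy hyperboloids.

- These results concern Euclidean signature and the position densities defined above. Lorentzian spacetimes, and the inequality for general convex functions in other representations, are not settled here.

\begin{thebibliography}{99}
\small
\bibitem{Bal} A.~P.~Balachandran, {\it Quantum Spacetimes in the Year 1}, hep-th/0203259.
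\bibitem{GKP} H.~Grosse, C.~Klim\v c\'\i k and P.~Pre\v snajder, Commun. Math. Phys. {\bf 180} (1996) 429; J.~Castelino, S.~Lee and W.~Taylor, Nucl. Phys. {\bf B526} (1998) 334.
\bibitem{Ram} S.~Ramgoolam, Nucl. Phys. {\bf B610} (2001) 461; P.-M.~Ho and S.~Ramgoolam, Nucl. Phys. {\bf B627} (2002) 266.
\bibitem{MHOD} J.~Medina, I.~Huet, D.~O'Connor and B.~P.~Dolan, arXiv:1208.0348.
\bibitem{Ste} H.~C.~Steinacker, arXiv:1510.05779.
\bibitem{FP} G.~Fiore and F.~Pisacane, arXiv:1906.01881.
\bibitem{LS} E.~H.~Lieb and J.~P.~Solovej, Acta Math. {\bf 212} (2014) 379; Commun. Math. Phys. {\bf 348} (2016) 567.
\bibitem{NRT} F.~Nicola, F.~Riccardi and P.~Tilli, arXiv:2412.10940.
\bibitem{GO} M.~\'A.~Garc\'\i a-Ferrero and J.~Ortega-Cerd\`a, arXiv:2603.14568.
\bibitem{Zhang} H.~Zhang, {\it Wehrl-type entropy problem for compact connected semisimple Lie groups}, arXiv:2609.18919.
\bibitem{NT} F.~Nicola and P.~Tilli, Invent. Math. {\bf 230} (2022) 1; A.~Kulikov, Geom. Funct. Anal. {\bf 32} (2022) 938.
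\bibitem{Frank} R.~L.~Frank, arXiv:2210.14798.
\bibitem{KNOT} A.~Kulikov, F.~Nicola, J.~Ortega-Cerd\`a and P.~Tilli, arXiv:2212.14008; D.~Kalaj, arXiv:2207.02054; D.~Kalaj and J.~P.~G.~Ramos, arXiv:2303.08069; V.~Jaguzovi\'c and P.~Melentijevi\'c, arXiv:2512.15193.
\bibitem{SW} E.~M.~Stein and G.~Weiss, Amer. J. Math. {\bf 90} (1968) 163.
\bibitem{CGH} D.~M.~J.~Calderbank, P.~Gauduchon and M.~Herzlich, J. Funct. Anal. {\bf 173} (2000) 214; T.~Branson, Math. Res. Lett. {\bf 7} (2000) 245.
\bibitem{TC} G.~Talenti, Ann. Scuola Norm. Sup. Pisa (4) {\bf 3} (1976) 697; G.~Chiti, Z. Angew. Math. Phys. {\bf 33} (1982) 143.
\bibitem{ZH} S.-C.~Zhang and J.~Hu, Science {\bf 294} (2001) 823.
\bibitem{Sch} E.~Schmidt, Math. Z. {\bf 49} (1943/44) 1.
\bibitem{Sou} J.~Sou\v cek and V.~Sou\v cek, Comment. Math. Univ. Carolinae {\bf 13} (1972) 45.
\bibitem{H4} K.~Hasebe, Nucl. Phys. {\bf B865} (2012) 148; M.~Sperling and H.~C.~Steinacker, Nucl. Phys. {\bf B941} (2019) 680.
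\bibitem{Feg} H.~D.~Fegan, Quart. J. Math. Oxford {\bf 27} (1976) 371.
\end{thebibliography}

\end{document}
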